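\documentclass[12pt, a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\title{Smoothings of one-ended leaves that are not leaves of codimension one foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Fol}{\mathscr{F}}

\begin{document}

\maketitle

\begin{abstract}
We give smooth $4$-manifolds with one end that are homeomorphic to leaves of $C^\infty$ codimension one foliations of closed manifolds, but are not diffeomorphic to a leaf of any such foliation, even of class $C^{1,0}$. They include uncountably many Stein smoothings of the universal cover of $T^4\#\CP^2$. The exotic non-leaves previously known in this class have infinitely many ends.
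\medskip

\noindent{\bf keywords:} foliations, exotic non-leaves, minimal genus, Stein surfaces
\end{abstract}

\tableofcontents

\section{Introduction}

This paper shows that the smooth structure alone can prevent a manifold with one end from being a leaf. An {\bf exotic non-leaf} is a smooth manifold that is homeomorphic to a leaf of a codimension one foliation of a closed manifold, but is not diffeomorphic to any such leaf. We allow foliations of class $C^{1,0}$, which asks only that the leaves be tangent to a continuous hyperplane field.

The examples are smoothings of sum-manifolds, that is, of infinite connected sums of closed manifolds called blocks (Definition \ref{summanifold}). Call a closed oriented smooth $4$-manifold an {\bf elementary block} if it has a handle decomposition consisting of a $0$-handle, at least one $2$-handle, and a $4$-handle. The manifolds $\pm\CP^2$, $S^2\times S^2$ and $K3$ are elementary, and so are their connected sums.

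\begin{prop}\label{isleaf}
For every elementary block $B$, the universal cover of $T^4\# B$ is a sum-manifold patterned on a ray, and it is a leaf of a $C^\infty$ codimension one foliation of a closed $5$-manifold.
\end{prop}

\begin{theoB}
Every sum-manifold of elementary blocks patterned on a ray has uncountably many pairwise non-diffeomorphic smoothings that are not diffeomorphic to a leaf of any $C^{1,0}$ codimension one foliation of a closed manifold. These smoothings admit Stein structures.
\end{theoB}

Together these statements give exotic non-leaves with one end. Theorem B is deduced from a homological criterion, Theorem A, which holds in both the smooth and the topological category.

The guiding idea comes from Souza and Schweitzer \cite{SS}, who develop an argument of Ghys \cite{Gh}. They use torsion at different primes to obtain infinitely many blocks that repeat finitely, and show that these are incompatible with the monodromy of a leaf. In Proposition \ref{isleaf} all the blocks are homeomorphic, so we distinguish them instead by the minimal genus of their homology classes.

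The last step of the argument must also be changed. In \cite{SS} a distant block is moved off itself by the monodromy. For this it is not enough that its points have unbounded orbits. The map $(u,v)\mapsto(2u,v/2)$ of $\Rset^2\times\Rset^2$ has only one bounded orbit, yet none of its powers moves a sphere centered at the origin off itself. We therefore move homology classes instead of blocks. The new ingredient is Proposition \ref{finite}: relative to the set of points that escape under the monodromy, the homology of the leaf is a finitely generated module over $\Qset[t,t^{-1}]$.

\bigskip
\noindent{\bf History.} Sondow \cite{So} asked which manifolds occur as leaves. All open surfaces do, by Cantwell and Conlon \cite{CC}. Topological non-leaves in codimension one were found by Ghys \cite{Gh} and Inaba {\em et al.}\ \cite{INTT}, and simply connected ones by Attie and Hurder \cite{AH} and in \cite{SS}.

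The smooth problem was taken up by Meni\~no Cot\'on and Schweitzer. In \cite{MS1} they excluded certain smoothings of finitely punctured closed $4$-manifolds, among them some exotic $\Rset^4$'s, from $C^2$ foliations. In \cite{MS2} they obtained exotic non-leaves for $C^{1,0}$ foliations. That proof needs infinitely many ends, and the authors point out that with finitely many ends they could reach only class $C^2$. Their $C^2$ arguments rest on Kopell's lemma and the theory of levels, which are unavailable in lower regularity. The difference is real, since some leaves of $C^1$ foliations are not leaves of $C^2$ foliations \cite{Me}. Theorem B settles the existence of exotic non-leaves with finitely many ends in class $C^{1,0}$. The smoothings it uses, and the control of their minimal genera, are due to Gompf \cite{Go1, Go2}.

Section \ref{secdefs} contains the definitions and the statement of Theorem A. Theorem B is derived from it in Section \ref{secsmooth}. In Section \ref{secdefinite} we derive a topological by-product, Theorem C, which answers the $4$-dimensional case of a question in \cite{SS}. The proof of Theorem A occupies Section \ref{secproof}.

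Our method needs infinitely generated homology, so it does not treat the punctured closed manifolds of \cite{MS1}. In particular we leave open whether some exotic $\Rset^4$ is a non-leaf in class $C^{1,0}$.

\section{Blocks, anchored classes, and results}\label{secdefs}

We work in two categories at once. In the {\bf topological} one, foliations are of class $C^0$ on closed topological manifolds, and an isomorphism is a homeomorphism. In the {\bf smooth} one, foliations are of class $C^{1,0}$ on closed smooth manifolds, so their leaves are $C^1$ immersed submanifolds tangent to a continuous hyperplane field, and an isomorphism is a $C^1$ diffeomorphism.

The first two definitions are adapted from \cite{SS}.

\begin{defi}\label{summanifold}
A {\bf block} is a closed connected manifold, and a {\bf deleted block} is what remains after removing the interiors of finitely many disjoint collared balls. Let $T$ be an infinite locally finite tree with a $d$-dimensional block $B_v$ at each vertex. Performing one connected sum for each edge gives a {\bf sum-manifold patterned on} $T$. A {\bf ray} is the tree with vertices $1,2,\dots$ and an edge from each $i$ to $i+1$.
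\end{defi}

\begin{defi}
A relatively compact open set $U\subset W$ {\bf repeats finitely} in $W$ if there is no infinite family of pairwise disjoint open subsets of $W$ isomorphic to $U$.
\end{defi}

\begin{defi}
A class in $H_r(W;\Qset)$ is {\bf anchored} if its images under all the automorphisms of $W$ span a finite-dimensional subspace.
\end{defi}

The anchored classes form a vector space. The last two notions depend on the category, and this is how Theorem A detects smooth structures.

\begin{theoA}
Let $W$ be a topological or smooth manifold of dimension $d\geq4$ that is homeomorphic to a sum-manifold with simply connected blocks. Suppose that
\begin{enumerate}
\item some relatively compact open set repeats finitely in $W$;
\item for some $r$ with $2\leq r\leq d-2$, the anchored classes in $H_r(W;\Qset)$ form an infinite-dimensional space.
\end{enumerate}
Then $W$ is not isomorphic to a leaf of any codimension one foliation of a closed manifold, in the category concerned.
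\end{theoA}

We shall use two elementary properties of such a manifold $W$.

First, for $2\leq r\leq d-2$ the Mayer--Vietoris sequence gives $H_r(W)=\bigoplus_vH_r(B_v)$, and classes from different blocks do not intersect. By Poincar\'e duality in the blocks, the intersection pairing
\begin{equation}\label{pairing}
H_r(W;\Qset)\times H_{d-r}(W;\Qset)\to\Qset
\end{equation}
is nondegenerate.

Second, let $C$ be the union of the deleted blocks of a finite subtree. The closure of $W\setminus C$ has finitely many components. Each is simply connected and meets $C$ in a single sphere. The interiors of these sets $C$ exhaust $W$.

\begin{theoC}
There is a simply connected open $4$-manifold with one end that is not homeomorphic to a leaf of any $C^0$ codimension one foliation of a closed manifold.
\end{theoC}

\section{Construction of smoothings and proof of Theorem B}\label{secsmooth}

\begin{proof}[Proof of Proposition \ref{isleaf}]
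The universal cover of $T^4\#B$ is obtained by summing a copy of $B$ into $\Rset^4$ at each point of $\Zset^4$. Choose a point whose distances to the lattice points are all different. Concentric spheres about it cut the cover into deleted copies of $B$, arranged along a ray.

Now suspend an injective homomorphism $\pi_1(T^4\#B)=\Zset^4\to SO(2)$. This gives a $C^\infty$ codimension one foliation of a circle bundle over $T^4\#B$. Since $\Zset^4$ acts freely on the circle, every leaf is the universal cover.
\end{proof}

For the rest of this section, $W$ is the sum of elementary blocks $B_1,B_2,\dots$ along a ray. Take a locally finite sequence of disjoint $3$-balls in the boundary of a closed half-space of $\Rset^4$. In the $i$th ball attach the $2$-handles of $B_i$, and call the resulting handlebody $H$. Attaching these handles is a boundary connected sum with $B_i$ minus an open ball, which has the same effect as an interior connected sum with $B_i$. So the interior of $H$ is $\Rset^4$ with the $B_i$ summed in at a closed discrete sequence of points, and this is $W$.

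Number the $2$-handles of $H$ and orient their attaching circles $K_1,K_2,\dots$. They determine a basis $e_1,e_2,\dots$ of $H_2(W;\Zset)$.

\begin{theo}[Gompf]\label{gompf}
Given positive integers $n_j$, there are integers $r_j$ and $s_j\geq n_j$ and a smoothing $X$ of $W$ with the following property. For every choice of signs $\varepsilon_j=\pm1$, the oriented manifold $X$ has a Stein structure with
$$\langle c_1,e_j\rangle=r_j+\varepsilon_js_j\quad\text{for all }j.$$
\end{theo}

This is the construction of \cite[Theorem 3.1 and its proof]{Go1}, in the form used to control minimal genera in \cite[Section 3]{Go2}. We recall where the numbers come from. Put the link in Legendrian position, and let $f_j$, $tb_j$ and $r_j$ be the framing, Thurston--Bennequin invariant and rotation number of $K_j$. Choose $s_j\geq n_j$ so that
$$f_j=(tb_j-s_j)-1+2k_j$$
for a positive integer $k_j$. Replace the $j$th $2$-handle by a Casson handle with $k_j$ positive double points at the first stage and one positive double point in each later kinky handle. By Freedman's theorem \cite{Fr}, the interior $X$ of the result is homeomorphic to $W$. Stabilizing $K_j$ a total of $s_j$ times with sign $\varepsilon_j$ makes the framing the one required for a Stein structure, and changes the rotation number to $r_j+\varepsilon_js_j$. The signs have no effect on the smooth manifold $X$.

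\begin{theo}[Adjunction inequality; \cite{LM}, {\cite[Theorem 11.4.7]{GS}}]\label{adj}
If a closed connected oriented surface of genus $g$, smoothly embedded in a Stein surface, represents a class $\alpha\neq0$, then
$$\alpha\cdot\alpha+|\langle c_1,\alpha\rangle|\leq 2g-2.$$
\end{theo}

For $\alpha\in H_2(X;\Zset)$, let $g(\alpha)$ be the least genus of a connected smoothly embedded surface representing $\alpha$, and put
$$\kappa(\alpha)=\max\{g(\alpha),|\alpha\cdot\alpha|\}.$$
A $C^1$ embedded surface can be approximated by a smooth one. Hence $\kappa$ is invariant under $C^1$ diffeomorphisms, whether or not they preserve orientation.

\begin{lemma}\label{kappa}
Let $X$ be given by Theorem \ref{gompf}. Every class $\alpha=\sum a_je_j$ satisfies
$$\sum_js_j|a_j|\leq3\kappa(\alpha).$$
In particular, if $n_j\to\infty$, then for each $c$ only finitely many classes have $\kappa\leq c$.
\end{lemma}

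\begin{proof}
Assume $\alpha\neq0$, and choose signs with $\varepsilon_ja_j=|a_j|$. The Chern classes of the Stein structures for $(\varepsilon_j)$ and $(-\varepsilon_j)$ take values on $\alpha$ that differ by $2\sum s_j|a_j|$. By Theorem \ref{adj}, each of the two values has absolute value at most $2g(\alpha)-2-\alpha\cdot\alpha\leq3\kappa(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X$ be given by Theorem \ref{gompf} with $n_j\to\infty$. We check the hypotheses of Theorem A in the smooth category.

The intersection form is nondegenerate, so some class $\alpha$ has $\alpha\cdot\alpha\neq0$. Let $U$ be a relatively compact tubular neighborhood of a connected surface of genus $g(\alpha)$ representing it. Infinitely many disjoint diffeomorphic copies of $U$ would carry classes $\alpha_1,\alpha_2,\dots$ with $\kappa(\alpha_i)\leq\kappa(\alpha)$. These classes would be pairwise orthogonal with nonzero squares, hence distinct, contrary to Lemma \ref{kappa}. So $U$ repeats finitely.

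By the same lemma, each integral class has a finite orbit under the diffeomorphisms of $X$. Thus the whole infinite-dimensional space $H_2(X;\Qset)$ is anchored, and Theorem A shows that $X$ is not a leaf.

It remains to count these smoothings. Let $\rho_X(c)$ be the dimension of the span of the classes with $\kappa\leq c$. This function is a diffeomorphism invariant, and it tends to infinity with $c$. Given any sequence $X_1,X_2,\dots$ of our smoothings, choose positive integers $c_1<c_2<\cdots$ with $\rho_{X_i}(c_i)\geq i$. Construct $X$ using $n_j=3c_j+1$. By Lemma \ref{kappa}, a class of $X$ with $\kappa\leq c_i$ lies in the span of $e_1,\dots,e_{i-1}$. Hence $\rho_X(c_i)<\rho_{X_i}(c_i)$ for all $i$, and $X$ is diffeomorphic to no $X_i$. So there are uncountably many diffeomorphism types.
\end{proof}

\section{Definite blocks and proof of Theorem C}\label{secdefinite}

We use two facts from \cite[Chapter II, \S6]{MH}. The first is that the lattices $\Gamma_{8i}$, $i\geq1$, are even, unimodular, positive definite and indecomposable, of rank $8i$. The second is Eichler's theorem that a positive definite lattice has a unique orthogonal decomposition into indecomposable sublattices.

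The proof of Eichler's theorem applies equally to an infinite orthogonal sum of such lattices. Indeed, consider the nonzero vectors that are not sums of two orthogonal nonzero vectors. They generate the lattice, and each lies in a single summand of any orthogonal decomposition. Join two of them when they are not orthogonal. The connected components of this graph generate the indecomposable summands.

\begin{proof}[Proof of Theorem C]
By \cite{Fr} there is a closed simply connected topological $4$-manifold $B_i$ with intersection form $\Gamma_{8i}$. Let $W$ be the oriented sum of the $B_i$ along a ray, so that $H_2(W;\Zset)=\bigoplus_i\Gamma_{8i}$.

Since the form is positive definite, every homeomorphism of $W$ preserves orientation and induces an isometry. The indecomposable summands have different ranks, so each is preserved. Hence every class is anchored.

Let $U$ be the interior of the deleted block $B_1$. Any copy of $U$ in $W$ carries a sublattice isometric to $\Gamma_8$, the opposite sign being excluded by definiteness. This sublattice is unimodular, so it splits off orthogonally. By uniqueness it is the first summand. Two disjoint copies of $U$ would make that summand orthogonal to itself. So $U$ repeats finitely, and Theorem A applies in the topological category.
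\end{proof}

\section{Monodromy of a leaf and proof of Theorem A}\label{secproof}

Let $W$ satisfy the hypotheses of Theorem A, and suppose that it is isomorphic to a leaf of a codimension one foliation $\Fol$ of a closed manifold $M$. Lemmas \ref{proper}--\ref{fibration} follow the scheme of \cite{Gh}, \cite{SS} and \cite{MS2}, which relies on ideas of Dippolito \cite{Di}. We prove them in the form needed for Proposition \ref{finite}.

A simply connected leaf lifts isomorphically to a double cover, so we may assume that $\Fol$ is transversely oriented. Fix a flow $\varphi_t$ without fixed points whose orbits are transverse to $\Fol$. In the smooth category it is the flow of a smooth transverse vector field. In the topological category there is a transverse one-dimensional foliation \cite[Chapter IV, \S1.1]{HH}, and it can be parametrized by a flow \cite{Wh}.

Every compact segment of the orbit of a point $x$ lies in a {\bf box}. This is a local homeomorphism $D\times I\to M$, with $D$ an open $d$-disk and $I$ an open interval, that sends $(0,t)$ to $\varphi_t(x)$, each $D\times\{t\}$ into a leaf, and each $\{y\}\times I$ into an orbit. We call $D\times\{t\}$ the plaque of level $t$. Projection from one plaque to another along the orbits is an isomorphism.

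Let $U$ be a connected open subset of a leaf, and let $I$ be an interval containing $0$. A map $\Phi:U\times I\to M$ with $\Phi(x,0)=x$ is a {\bf sliding} if it is locally given by boxes, with increasing $t$ corresponding to the direction of the flow. By connectedness, a sliding is determined by its restriction to one interval $\{x\}\times I$. We write $\Phi_t=\Phi(\cdot,t)$.

Let $O$ be an open set saturated by $\Fol$. For $x\in O$, let $(-a(x),b(x))$ be the largest interval of times about $0$ during which $\varphi_t(x)$ stays in $O$. We call the corresponding path the {\bf $O$-orbit} of $x$.

\begin{lemma}\label{exit}
The functions $a,b:O\to(0,\infty]$ are continuous. Where they are defined, the exit maps $x\mapsto\varphi_{b(x)}(x)$ and $x\mapsto\varphi_{-a(x)}(x)$ are local isomorphisms between leaves. The set $Q=\{x\in O;\ a(x)\geq1,\ b(x)\geq1\}$ is compact.
\end{lemma}

\begin{proof}
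Each plaque of a box is either contained in $O$ or disjoint from it. Suppose that $b(x)<\infty$, and take a box around $\varphi_{[0,b(x)]}(x)$. The orbits of points near $x$ leave $O$ exactly at the plaque of level $b(x)$. This proves the assertions about $b$ and its exit map at $x$. If $b(x)=\infty$, continuity follows from the openness of $O$. The function $a$ is treated in the same way.

Let $x_n\in Q$ converge to $x\in M$. For $|t|<1$ and $n$ large, the plaque through $\varphi_t(x)$ meets $\varphi_{(-1,1)}(x_n)$, so it lies in $O$. Hence $x\in Q$, and $Q$ is closed in $M$.
\end{proof}

\begin{lemma}\label{proper}
Let $L$ be a leaf isomorphic to $W$, and let $x\in L$. Then $\varphi_t(x)\notin\overline L$ for all sufficiently small $t\neq0$.
\end{lemma}

\begin{proof}
Let $U\subset L$ repeat finitely, and let $U'$ be a connected relatively compact open subset of $L$ containing $U$ and $x$. Since $L$ has trivial holonomy, Reeb stability gives an injective sliding $\Phi$ of $U'$ with $\Phi(x,t)=\varphi_t(x)$ for $|t|<\epsilon$. Each $t$ with $\varphi_t(x)\in L$ gives a copy $\Phi_t(U)$ of $U$ in $L$, and these copies are disjoint. So there are only finitely many such $t$. It follows that $L$ meets a small box about $x$ in a single plaque, and so does $\overline L$.
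\end{proof}

\begin{lemma}\label{product}
Let $L$ be a leaf isomorphic to $W$. There is a sliding $\Phi:L\times(-\epsilon,\epsilon)\to M$ such that each $\Phi_t$ is an isomorphism onto a leaf $L_t$. The leaves $L_t$ with $t\geq0$ are distinct, and so are those with $t\leq0$.
\end{lemma}

\begin{proof}
It suffices to treat $t\geq0$. For $x\in L$, let $\tau(x)\in(0,\infty]$ be the first positive time at which the orbit of $x$ meets $\overline L$. It is positive by Lemma \ref{proper}, and it is continuous on $L$ by the argument of Lemma \ref{exit}.

We claim that $\{\tau\geq1\}$ is compact in the leaf topology. Let $x_n$ be points of this set converging in $M$ to $x$, and take a box around $\varphi_{[-1,1]}(x)$. The point $x_n$ lies on a plaque of level $t_n\to0$. This plaque is in $\overline L$, while for large $n$ the plaques with levels in $(t_n,t_n+1/2)$ are not. So the $t_n$ are eventually equal, and hence zero. Thus $x_n\to x$ in $L$, which proves the claim.

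Choose a union $C$ of deleted blocks of a finite subtree whose interior contains $\{\tau\geq1\}$. Let $Y$ be a component of the closure of $L\setminus C$. The set
$$\{(x,s);\ x\in Y,\ 0\leq s\leq\tau(x)\}$$
is a bundle of compact intervals over $Y$. The map $(x,s)\mapsto\varphi_s(x)$ pulls $\Fol$ back to a foliation transverse to the fibers, having the sections $s=0$ and $s=\tau$ as leaves. Since $Y$ is simply connected, this foliated bundle is a product.

Reeb stability gives a sliding of a neighborhood of $C$, which over $C$ stays below the height $\tau$ if $\epsilon$ is small. Each $Y$ meets $C$ in a connected set, so the product structures extend it to a sliding of all of $L$:
$$\Phi(x,t)=\varphi_{\sigma(x,t)}(x),\qquad 0\leq\sigma(x,t)<\tau(x),\qquad 0\leq t<\epsilon.$$
For fixed $t$ the function $\sigma(\cdot,t)$ is bounded.

Put $O=M\setminus\overline L$. For $t>0$ the point $y=\Phi(x,t)$ lies in $O$, with $a(y)=\sigma(x,t)$ and backward exit point $x$. Hence $\Phi$ is injective, and $\Phi_t$ is an isomorphism onto an open subset of a leaf $L_t\subset O$.

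This subset is also closed in $L_t$. Indeed, if $\Phi_t(x_n)\to y$ in $L_t$, then $a(y)<\infty$ by continuity. By Lemma \ref{exit} the points $x_n$ converge in $L$ to the backward exit point $x$ of $y$, and then $y=\Phi_t(x)$. So $\Phi_t$ is onto $L_t$. The leaves $L_t$ are distinct because $\Phi$ is injective.
\end{proof}

By Lemma \ref{product}, the union of the leaves isomorphic to $W$ is open. Fix one such leaf $L$, and let $\Omega$ be the component of this union that contains it. From now on $a$, $b$ and $Q$ refer to $O=\Omega$.

\begin{lemma}\label{fibration}
There are an open interval $J$ and a sliding $\Phi:L\times J\to\Omega$ that is an infinite cyclic covering. The intervals $\{x\}\times J$ parametrize the $\Omega$-orbits. Each $\Omega$-orbit returns to $L$ at a sequence of times tending to $b$, and the first return map $h$ is an automorphism of $L$. A generator of the covering group acts on $H_*(L\times J)=H_*(L)$ as $h_*$.
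\end{lemma}

\begin{proof}
Fix $x_0\in L$ and put $J=(-a(x_0),b(x_0))$. Every compact subinterval of $J$ is covered by finitely many of the intervals given by Lemma \ref{product}. Composing the corresponding slidings gives a sliding $\Phi:L\times J\to\Omega$ with $\Phi(x_0,t)=\varphi_t(x_0)$. Each $\Phi_t$ is an isomorphism onto a leaf $L_t$.

We could start instead from any other point $x$ of $L$. By uniqueness of slidings, each of the two resulting maps is a reparametrization of a part of the other. So $\{x\}\times J$ parametrizes the whole $\Omega$-orbit of $x$. The image of $\Phi$ is therefore the smallest set containing $L$ that is a union both of leaves and of $\Omega$-orbits, and it is open. The sets obtained in this way from the various leaves partition $\Omega$. Since $\Omega$ is connected, $\Phi$ is onto.

Suppose that the leaves $L_t$ are all distinct, so that $\Phi$ is a homeomorphism. If $b(x)=\infty$ for some $x\in L$, then $\varphi_{[1,\infty)}(x)$ is a closed noncompact subset of $\Omega$ contained in $Q$, contrary to Lemma \ref{exit}. So the forward exit map is defined on all of $L$, and it is a local isomorphism into a leaf $F$ outside $\Omega$.

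The points $y\in F$ with $\varphi_{-t}(y)\in\Omega$ for all small $t>0$ form a nonempty open and closed subset of $F$, which is therefore all of $F$. Each such point is the end of exactly one $\Omega$-orbit, and that orbit meets $L$ exactly once. So $F$ is isomorphic to $W$. As $F$ meets the closure of the component $\Omega$, it lies in $\Omega$, a contradiction.

Hence $L_s=L_{s'}$ for some $s<s'$. An orbit that reaches $L_{s'}$ then runs through the leaves $L_t$, $s\leq t\leq s'$, again and again, and the same holds backwards. These periods cannot accumulate in $J$, by the last assertion of Lemma \ref{product}. So they exhaust $J$, and every leaf of $\Omega$ occurs between $s$ and $s'$.

In particular there is a least $t_1>0$ with $L_{t_1}=L$. The leaves $L_t$ with $0\leq t<t_1$ are distinct, since otherwise $L$ would occur at a smaller positive parameter. Thus $\Omega$ is the mapping torus of $h=\Phi_{t_1}$, and $\Phi$ is its infinite cyclic covering.
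\end{proof}

Let $\Omega^+=\{b<\infty\}$ and $E=L\cap\Omega^+$. The set $E$ is open in $L$, and $h(E)=E$.

\begin{lemma}\label{escape}
If $C\subset E$ and $C'\subset L$ are compact, then $h^k(C)\cap C'=\varnothing$ for all large $k$.
\end{lemma}

\begin{proof}
By Lemma \ref{fibration}, the continuous functions $b\circ h^k$ decrease to $0$ on $E$. By Dini's theorem they converge uniformly on $C$. On $C'$ the function $b$ has a positive lower bound.
\end{proof}

Let $\Lambda=\Qset[t,t^{-1}]$ act on homology with $t=h_*$. The next proposition is the point at which we depart from \cite{Gh} and \cite{SS}. Its proof is modeled on Conley's index pairs \cite{Co}, and the use of $\Lambda$-modules follows Milnor \cite{Mi}.

\begin{prop}\label{finite}
The $\Lambda$-module $H_*(L,E;\Qset)$ is finitely generated.
\end{prop}

\begin{proof}
The preimage of $\Omega^+$ under the covering $\Phi$ is $E\times J$. So the module in question is $H_*(\Omega,\Omega^+;\Lambda)$, with the local coefficients defined by $\Phi$. For $s\geq0$ put
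$$f_s(x)=\varphi_{\theta(s,x)}(x),\qquad \theta(s,x)=\min\bigl\{s,\max\{b(x)-1,0\}\bigr\}.$$
Thus $f_s$ flows for time $s$, except that it stops once $b\leq1$. By Lemma \ref{exit} this is a homotopy of the pair $(\Omega,\Omega^+)$, starting at the identity.

For $s\geq1$ we have $f_s(\Omega)\subset Q\cup\{b\leq1\}$. Indeed, a point that has not stopped has flowed for time at least $1$ inside $\Omega$, so it lies in $Q$. Moreover, any compact subset of $\Omega^+$ is carried into $\{b\leq1\}$ when $s$ is large.

Let $N$ be an open neighborhood of $Q$ with compact closure in $\Omega$, and let $V=\{b<2\}$. The preceding paragraph shows that every relative cycle of $(\Omega,\Omega^+)$ is homologous to one of $(N\cup V,V)$. By excision, the map
\begin{equation}\label{onto}
H_*(N,N\cap V;\Lambda)\to H_*(\Omega,\Omega^+;\Lambda)
\end{equation}
is onto.

The closure of $N\cap V$ is a compact subset of $\{b\leq2\}\subset\Omega^+$. Embed $M$ in a Euclidean space, with a retraction $\pi$ of an open neighborhood onto $M$. Using a fine cubical grid, choose a finite polyhedral pair $(P,P')$ with
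$$\overline N\subset P\subset\pi^{-1}(\Omega),\qquad \overline{N\cap V}\subset P'\subset\pi^{-1}(\Omega^+).$$
The map (\ref{onto}) factors through $H_*(P,P';\Lambda)$, where the coefficients are pulled back by $\pi$. This module is finitely generated, because the pair is finite and $\Lambda$ is Noetherian. Hence so is its quotient $H_*(\Omega,\Omega^+;\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $A$ be the $\Lambda$-torsion submodule of $H_r(L;\Qset)$. An anchored class has an $h$-orbit with finite-dimensional span, so it lies in $A$. By hypothesis (2), $A$ is infinite-dimensional over $\Qset$.

The natural map $H_r(L;\Qset)\to H_r(L,E;\Qset)$ takes $A$ into the torsion submodule of the target. By Proposition \ref{finite}, that submodule is finitely generated and torsion, so it is finite-dimensional over $\Qset$. Therefore some nonzero $\alpha\in A$ is in the kernel, and it is represented by a cycle in $E$.

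Take any $\beta\in H_{d-r}(L;\Qset)$, and put $u_k=(h_*^k\alpha)\cdot\beta$. By Lemma \ref{escape}, $u_k=0$ for all large $k$. Since $\alpha$ is torsion, it is annihilated by a polynomial $p_0+p_1t+\dots+p_mt^m$ with $p_0\neq0$. Hence
$$p_0u_k+p_1u_{k+1}+\dots+p_mu_{k+m}=0\quad\text{for all }k.$$
Descending induction on $k$ gives $u_0=0$. So $\alpha\cdot\beta=0$ for every $\beta$, which is impossible because the pairing (\ref{pairing}) is nondegenerate. Thus $W$ is not a leaf.
\end{proof}

\begin{thebibliography}{INTT}

\bibitem[AH]{AH} O. Attie and S. Hurder, Manifolds which cannot be leaves of foliations, {\em Topology} 35 (1996), 335--353.

\bibitem[CC]{CC} J. Cantwell and L. Conlon, Every surface is a leaf, {\em Topology} 26 (1987), 265--285.

\bibitem[Co]{Co} C. Conley, {\em Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem[Di]{Di} P. Dippolito, Codimension one foliations of closed manifolds, {\em Ann. of Math.} 107 (1978), 403--453.

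\bibitem[Fr]{Fr} M. Freedman, The topology of four-dimensional manifolds, {\em J. Differential Geom.} 17 (1982), 357--453.

\bibitem[Gh]{Gh} \'E. Ghys, Une vari\'et\'e qui n'est pas une feuille, {\em Topology} 24 (1985), 67--73.

\bibitem[Go1]{Go1} R. Gompf, Handlebody construction of Stein surfaces, {\em Ann. of Math.} 148 (1998), 619--693.

\bibitem[Go2]{Go2} R. Gompf, Minimal genera of open 4-manifolds, {\em Geom. Topol.} 21 (2017), 107--155.

\bibitem[GS]{GS} R. Gompf and A. Stipsicz, {\em 4-Manifolds and Kirby Calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem[HH]{HH} G. Hector and U. Hirsch, {\em Introduction to the Geometry of Foliations, Part B}, Vieweg, 1983.

\bibitem[INTT]{INTT} T. Inaba, T. Nishimori, M. Takamura and N. Tsuchiya, Open manifolds which are non-realizable as leaves, {\em Kodai Math. J.} 8 (1985), 112--119.

\bibitem[LM]{LM} P. Lisca and G. Mati\'c, Tight contact structures and Seiberg--Witten invariants, {\em Invent. Math.} 129 (1997), 509--525.

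\bibitem[Me]{Me} C. Meni\~no Cot\'on, Nonperiodic leaves of codimension one foliations, arXiv:2404.10485.

\bibitem[MS1]{MS1} C. Meni\~no Cot\'on and P. A. Schweitzer, Exotic open 4-manifolds which are nonleaves, {\em Geom. Topol.} 22 (2018), 2791--2816.

\bibitem[MS2]{MS2} C. Meni\~no Cot\'on and P. A. Schweitzer, Exotic non-leaves with infinitely many ends, {\em Int. Math. Res. Not.} (2022), arXiv:1808.08864.

\bibitem[Mi]{Mi} J. Milnor, Infinite cyclic coverings, in {\em Conference on the Topology of Manifolds}, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[MH]{MH} J. Milnor and D. Husemoller, {\em Symmetric Bilinear Forms}, Springer, 1973.

\bibitem[So]{So} J. Sondow, When is a manifold a leaf of some foliation?, {\em Bull. Amer. Math. Soc.} 81 (1975), 622--624.

\bibitem[SS]{SS} F. S. Souza and P. A. Schweitzer, Manifolds that are not leaves of codimension one foliations, arXiv:1111.2766.

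\bibitem[Wh]{Wh} H. Whitney, Regular families of curves, {\em Ann. of Math.} 34 (1933), 244--270.

\end{thebibliography}

\end{document}
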